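\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\a{\alpha}
\def\la{\lambda}
\def\k{\kappa}
\def\mub{\overline{\mu}}
\def\nub{\overline{\nu}}
\def\wb{\overline{w}}
\def\rd{\bullet}
\def\one{\mathbf{1}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cT{\mathcal{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\title{Logarithmic delay and uniform in time dynamics\\ for Fisher-KPP propagation along a line of fast diffusion\\ under a singular limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the road-field Fisher-KPP system with exchanges spread over a distance $\e$, together with its limit $\e=0$, the model of Berestycki, Roquejoffre and Rossi. Pauthier proved that small solutions spread uniformly in $\e$, with a precision $o(t)$ on the position of the front. We reach the precision $o(1)$, for all compactly supported data and all diffusivities. The front lags behind the linear motion by $(k/\la_\e)\log t$, where $k=3/2$, $2$ or $3$ according as $D>2d$, $D=2d$ or $D<2d$. In this frame, the solution tends to a single travelling wave as $t\to\infty$ and $\e\to0$, in any order. As a consequence, the nonlocal dynamics converges to the local one uniformly for all times, without any shift if $D\le2d$ and after an explicit shift if $D>2d$.
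\end{abstract}

\section{Introduction}

\paragraph{Presentation of the models}
A population of density $v(t,x,y)$ diffuses and reproduces in a plane, the field. It exchanges individuals with a population of density $u(t,x)$ which only diffuses, on a line called the road. In the model of Pauthier \cite{P1,P2},
\begin{equation}\label{sys}
\begin{cases}
\partial_tu-D\partial_{xx}u=-\mub u+\int\nu_\e(y)v(t,x,y)\,dy, & x\in\R,\\
\partial_tv-d\Delta v=f(v)+\mu_\e(y)u-\nu_\e(y)v, & (x,y)\in\R^2,
\end{cases}
\end{equation}
where $\mu_\e=\e^{-1}\mu(\cdot/\e)$, $\nu_\e=\e^{-1}\nu(\cdot/\e)$, $\mub=\int\mu$ and $\nub=\int\nu$. We allow $\e=0$, with $\mu_0=\mub\delta_0$ and $\nu_0=\nub\delta_0$. System \eqref{sys} is then the local model of \cite{BRR1}: $v$ solves the Fisher-KPP equation for $y\neq0$, is continuous, and
\[
-d\{\partial_yv(t,x,0^+)-\partial_yv(t,x,0^-)\}=\mub u(t,x)-\nub v(t,x,0).
\]
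The positive steady state of the local model is $\wb=(\nub/\mub,1)$.

Each of these systems has a spreading speed $c_\e$ along the road \cite{BRR1,P1}. The main theorem of \cite{P2} says that spreading is uniform in $\e$: for $t$ large and $\e$ small, $u_\e$ is close to $0$ on $|x|>ct$ if $c>c_0$, and close to $\nub/\mub$ on $|x|<ct$ if $c<c_0$. It assumes that the datum is below a certain constant and that $f$ is sufficiently coercive at infinity. It gives no information in a zone of width $o(t)$, which is where the front lies. We determine here what happens in this zone.

\paragraph{Assumptions}
The constants $d,D$ are positive. The functions $\mu,\nu$ are smooth, nonnegative, compactly supported and nonzero. They need not be even. The reaction term satisfies
\[
f\in C^2([0,1]),\qquad f(0)=f(1)=0,\qquad 0<f(s)\le f'(0)s\ \text{ on }(0,1),
\]
and is extended to a locally Lipschitz function which is negative on $(1,\infty)$. We fix a nonzero, nonnegative, continuous and compactly supported datum, and call $w_\e=(u_\e,v_\e)$ the corresponding solution, for $\e\in[0,1]$. There is no smallness or coercivity assumption.

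\paragraph{Main results of the paper}
If $D\le2d$, then $c_\e=2\sqrt{df'(0)}$, and we put $\la_\e=\sqrt{f'(0)/d}$. If $D>2d$, let $\la_\e$ be the decay rate of the linear travelling wave of speed $c_\e$ (see Section \ref{s2}). Set
\[
m_\e(t)=c_\e t-\frac{k}{\la_\e}\log(1+t),\qquad
k=\begin{cases}3/2&\text{if }D>2d,\\ 2&\text{if }D=2d,\\ 3&\text{if }D<2d.\end{cases}
\]
Inequalities between pairs hold componentwise, and $Y>0$ is arbitrary in the three statements below. The first one locates the front.

\begin{theorem}\label{th1}
For every $\eta>0$ there are $R,\e_0>0$ such that, for $t\ge1$ and $|y|\le Y$:
\begin{itemize}
\item[(i)] $w_\e(t,x,y)\le\eta$ if $|x|\ge m_\e(t)+R$ and $\e\in[0,1]$;
\item[(ii)] $w_\e(t,x,y)\ge1/R$ if $|x|\le m_\e(t)$ and $\e\in[0,1]$;
\item[(iii)] $|w_\e(t,x,y)-\wb|\le\eta$ if $|x|\le m_\e(t)-R$ and $\e\in[0,\e_0]$.
\end{itemize}
\end{theorem}

Since $c_\e\to c_0$, this contains the theorem of \cite{P2}. Our main result gives the profile. It is stated for $x\ge0$, the other side being analogous.

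\begin{theorem}\label{th2}
The local model has a travelling wave $W_0(x-c_0t,y)$, depending on the datum, nonincreasing in $x$, with $W_0(-\infty,y)=\wb$ and $W_0(+\infty,y)=0$, such that
\[
\sup_{x\ge0,\ |y|\le Y}\big|w_\e(t,x,y)-W_0(x-m_\e(t),y)\big|\longrightarrow0\qquad\text{as }(t,\e)\to(+\infty,0),\ \e\ge0.
\]
If moreover $f'\le f'(0)$ on $[0,\infty)$, then for each $\e\in[0,1]$ there is a nonincreasing travelling wave $W_\e$ of \eqref{sys} with speed $c_\e$, continuous in $\e$, such that $w_\e(t,m_\e(t)+\xi,y)\to W_\e(\xi,y)$ as $t\to\infty$, uniformly in $\e\in[0,1]$, $\xi\ge-Y$ and $|y|\le Y$.
\end{theorem}

The additional hypothesis holds for concave $f$, the setting of \cite{P1}. We do not know whether it is needed for a fixed $\e>0$. It is not needed for the singular limit, which we can now describe for all times.

\begin{theorem}\label{th3}
As $\e\to0$,
\[
\sup_{t\ge0}\ \sup_{x\ge0,\ |y|\le Y}\big|w_\e(t,x+m_\e(t)-m_0(t),y)-w_0(t,x,y)\big|\longrightarrow0 .
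\]
If $D\le2d$, the shift is zero, and $u_\e\to u_0$ uniformly on $[0,\infty)\times\R$. If $D>2d$, then $c_\e=c_0+c'\e+O(\e^2)$ with $c'$ given by \eqref{cprime}, and $u_\e-u_0\to0$ uniformly on $[0,T_\e]\times\R$ provided $\e T_\e\to0$. This condition is necessary when $c'\ne0$, for instance when $\mu$ is proportional to $\nu$.
\end{theorem}

The three values of $k$ arise as follows. Ahead of the front and at the scale $\sqrt t$, the solution obeys a heat equation with a Dirichlet condition at the front. If $D>2d$, it is confined near the road and the problem is set on a half-line. If $D\le 2d$, it is set in a quarter-plane. The road then acts as a Dirichlet boundary if $D<2d$, and as an oblique derivative boundary if $D=2d$. In each case
\begin{equation}\label{k}
2k=n+\a+\a^*,
\end{equation}
where $n$ is the dimension and $\a,\a^*$ are the degrees of the positive harmonic functions of this problem and of its adjoint. For $D=2d$ both degrees vary with $\e$, but their sum does not.

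\paragraph{Bibliographical background}
The logarithmic delay for the Fisher-KPP equation is due to Bramson \cite{Br} on the line and to G\"artner \cite{Ga} in higher dimension. The comparison with a linear Dirichlet problem, which we follow, comes from Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR}. The matching of the diffusive zone with the wave comes from \cite{NRR}. Our use of approximate harmonic functions and duality is inspired by the work of Denisov and Wachtel \cite{DW} on random walks in cones. The harmonic functions for $D=2d$ are those of oblique reflection in a wedge \cite{VW}.

For the local road-field model, the shape of expansion is found in \cite{BRR2} and travelling fronts are constructed in \cite{BRR3}. Faye, Roquejoffre and Zhang \cite{FRZ} recently obtained the $3/2$ delay, up to $O(1)$, in an epidemic transport model of related structure. Minimal waves in the Dirichlet half-space, which resemble ours for $D<2d$, are studied in \cite{BGKM}. To our knowledge, Theorems \ref{th1} and \ref{th2} are new even for $\e=0$.

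\paragraph{Organisation of the paper}
Sections \ref{s2} and \ref{s3} deal with the speed and with finite times. They revisit and extend results of \cite{P2}. Section \ref{s4} contains the linear estimates. In Section \ref{s5} we identify the solution ahead of the front, and in Section \ref{s6} we show that this determines the profile. The theorems are proved in Section \ref{s7}. The Appendix treats the limit problem near the corner.

\section{Asymptotic spreading speed}\label{s2}

By scaling we take $d=f'(0)=1$. Constants, including those in $\lesssim$ and $\asymp$, do not depend on $\e\in[0,1]$, and we often drop the index $\e$.

\subsection{The transverse problem}
We regard a pair $(u,v)$ as a function of $z\in\mathbb S=\{\rd\}\cup\R$. The point $\rd$ is the road. It has mass one, and $y=0$ there by convention. Let $\one_\rd$ and $\one_F$ be the indicator functions of the road and of the field, and $a=D\one_\rd+\one_F$. Then \eqref{sys} reads
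\[
\partial_tw=a\,\partial_{xx}w+Aw+\one_Ff(w),\qquad
Ag=\Big(-\mub g(\rd)+\int\nu_\e g,\ \ g''+\mu_\e g(\rd)-\nu_\e g\Big).
\]
A star refers to the adjoint problem. Note that $A^*1=0$.

Differential inequalities are understood in the sense of distributions. The system is cooperative, and we use the comparison and strong maximum principles freely (see \cite[Section 3]{BRR1} and \cite{P1}). In particular, if $g$ is a subsolution of a linear cooperative system on $\{g>0\}$, then $g_+$ is a subsolution everywhere.

Fix an interval $I$ containing $0$ and all the supports of $\mu_\e,\nu_\e$ in its interior. The operator $-\partial_{yy}+\nu_\e$ with Neumann conditions on $I$ is coercive, uniformly in $\e$. Inverting it on $\mu_\e$ gives a function $\psi$, constant on each side of $I$ and continuous in $\e$, with
\[
A\psi=0,\qquad\psi(\rd)=1,\qquad\psi\asymp1,\qquad|\psi'|\lesssim1 .
\]
The equation at $\rd$ follows from the one in the field by pairing with $1$. The same argument gives:
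\begin{itemize}
\item[(S)] If $j$ is a bounded measure on $\{\rd\}\cup I$ with $\langle j,1\rangle=0$, there is a bounded Lipschitz function $\chi$, constant on each side of $I$, with $A\chi=j$ and $\chi(\rd)=0$. The same holds for $A^*$ if $\langle j,\psi\rangle=0$.
\end{itemize}
Finally, suppose that $A+V$ and $A^*+V$, where $V$ is a potential, have positive null vectors $\phi$ and $\phi^*$. With $\tilde g=g/\phi$, an integration by parts gives $-\langle(A+V)g,g\phi^*/\phi\rangle=\cE(g)$, where
\begin{equation}\label{E}
\cE(g)=\int\phi\phi^*|\tilde g'|^2dy+\frac12\int\big(\mu_\e\phi(\rd)\phi^*+\nu_\e\phi\,\phi^*(\rd)\big)\big(\tilde g-\tilde g(\rd)\big)^2dy .
\end{equation}
In our applications, it follows that $\sup_I|\tilde g-\tilde g(\rd)|^2\lesssim\cE(g)$.

\subsection{Linear travelling waves}
If $D\le2$, we set $c=2$, $\la=1$, $\phi=\psi$ and $\phi^*=1$.

Let $D>2$. For $\k>0$, let $\phi(\rd)=1$ and let $\phi$ be the decaying solution of $-\phi''+(\k^2+\nu_\e)\phi=\mu_\e$. Put $\Psi=\int\nu_\e\phi$. The function $\Phi(s)=\phi(\e s)$ is the unique solution of the Fredholm equation
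\begin{equation}\label{fred}
\Phi(s)=\frac1{2\k}\int e^{-\k\e|s-s'|}(\mu-\nu\Phi)(s')\,ds' .
\end{equation}
Hence $\Psi$ is analytic in $(\k,\e)$, up to $\e=0$. The function $e^{-\la x+\Lambda t}\phi$ solves the linearised system if and only if
\begin{equation}\label{disp}
\Lambda=1+\la^2+\k^2,\qquad(D-1)\la^2=1+\k^2+\mub-\Psi(\k,\e).
\end{equation}
Now $\Psi$ decreases in $\k$, and $\mub-\Psi=\k^2\int\phi\asymp\k$ as $\k\to0$. So \eqref{disp} defines $\k(\la)$ and $\Lambda(\la)$ for $\la>\la_{\min}=(D-1)^{-1/2}$, and $\Lambda=1+\la^2+O((\la-\la_{\min})^2)$ near $\la_{\min}$. As $\la_{\min}<1$, the ratio $\Lambda/\la$ has an interior minimum. This minimum is the speed $c=c_\e$ of \cite{BRR1,P1}. We call $\la=\la_\e$ a minimiser, so that $\Lambda'(\la)=c$.

In all cases, set
\[
b=c-2a\la,\qquad B=A+a\la^2-c\la+\one_F,\qquad L=a\,\partial_{\xi\xi}+b\,\partial_\xi+B .
\]
If $D\le2$, then $B=A-(2-D)\one_\rd$ and $b=2(1-D)\one_\rd$.

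If $D>2$, then $B\phi=0$, and $B=A-\k^2$ in the field. Replacing $\mu_\e$ by $\nu_\e$ in the definition of $\phi$ gives a null vector $\phi^*$ of $B^*$, which we normalise by $\langle\phi,\phi^*\rangle=1$. We have $\phi\asymp\phi^*\asymp e^{-\k|y|}$. Let $\chi_1=-\partial_\la\phi$, $\chi_2=\frac12\partial_\la^2\phi$ and $\sigma=\frac12\Lambda''$. Differentiating the eigenvalue problem in $\la$, we get
\begin{equation}\label{corr}
B\chi_1+b\phi=0,\qquad B\chi_2+b\chi_1+a\phi=\sigma\phi,\qquad|\chi_i|\lesssim(1+|y|)^i\phi .
\end{equation}
Therefore $\sigma=\langle a\phi,\phi^*\rangle+\cE(\chi_1)>0$. This holds at every critical point of $\Lambda/\la$. So $\la_\e$ is unique and nondegenerate, and $c_\e,\la_\e$ are analytic in $\e$.

Let $\mathcal I(\mu)=\iint|s-s'|\nu(s)\mu(s')\,ds\,ds'$, and define $\mathcal I(\nu)$ likewise. Expanding \eqref{fred} gives
\[
\Psi=\frac{\mub\nub}{\nub+2\k}-\e\k\,\frac{(\nub+2\k)\mathcal I(\mu)-\mub\,\mathcal I(\nu)}{(\nub+2\k)^2}+O(\e^2).
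\]
Since $c'=\partial_\e\Lambda/\la$ at the minimum, we find, with $\la,\k$ taken at $\e=0$,
\begin{equation}\label{cprime}
c'=-\frac{\k^2}{\la}\,\frac{(\nub+2\k)\mathcal I(\mu)-\mub\,\mathcal I(\nu)}{\k(\nub+2\k)^2+\mub\nub}.
\end{equation}
This is negative if $\mu$ is proportional to $\nu$.

For $\e=0$, \eqref{disp} reads $(D-1)\la^2=1+\k^2+2\mub\k/(\nub+2\k)$. Differentiation gives $\la\k'>\k$, where $\k'=d\k/d\la$. The identity $\la\Lambda'=\Lambda$ reads $\la^2+2\la\k\k'-\k^2=1$. Thus
\begin{equation}\label{kap}
\la\k'>\k\quad\text{and}\quad\la^2+\k^2<1\qquad(D>2,\ \e=0).
\end{equation}

\section{Finite time convergence}\label{s3}

\begin{lem}\label{finite}
The solutions $w_\e$ are uniformly bounded and uniformly equicontinuous. For each $\theta>0$, we have $w_\e\le C_\theta e^{C_\theta t-\theta(|x|+|y|)}$. For each $T$, the map $\e\mapsto w_\e$ is continuous into $L^\infty([0,T]\times\R\times\mathbb S)$. More generally, bounded solutions are uniformly H\"older continuous away from their initial time, and a limit of solutions with parameters $\e_j\to\e$ is a solution with parameter $\e$.
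\end{lem}

\begin{proof}
Large multiples of $\psi$ are supersolutions, whence the bound. Write Duhamel's formula with the heat semigroups of the line and of the plane. For $t\le1$,
\[
\|e^{t\Delta}(\mu_\e g)\|_\infty\lesssim t^{-1/2}\|g\|_\infty,\qquad\|e^{t\Delta}(\mu_\e g)\|_{C^{1/2}}\lesssim t^{-3/4}\|g\|_\infty .
\]
The first bound also holds with the weight $e^{\theta(|x|+|y|)}$. If $g$ is bounded and uniformly continuous, then $\|e^{t\Delta}((\mu_{\e_j}-\mu_\e)g)\|_\infty\le o(1)t^{-3/4}$. The same is true for $\nu_\e$. All the claims follow from these bounds and the singular Gronwall lemma.
\end{proof}

We shall use a uniform hair-trigger effect.

\begin{lem}\label{hair}
Let $w\ge0$ be a solution for $t\ge0$, bounded by a given constant. Assume that $w(t_0,x_0,z_0)\ge\eta$ with $t_0\ge1$, and let $|y-y_0|\le Y$. Then $w(t,x_0,z)\ge1/C$ for $t\ge t_0+1$, where $C=C(\eta,Y)$. Moreover, for each $\eta'>0$ there are $\tau,\e_0>0$, depending on $\eta,\eta',Y$, such that $|w(t,x_0,z)-\wb|\le\eta'$ if $t\ge t_0+\tau$ and $\e\le\e_0$.
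\end{lem}

\begin{proof}
Take a large disc outside $\R\times I$, at bounded distance from $(x_0,y_0)$. Small multiples of its first Dirichlet eigenfunction are stationary subsolutions. By compactness and the strong maximum principle, $w$ is above a fixed such multiple at time $t_0+\frac12$, hence at all later times. The same argument then gives the first claim.

If the second claim fails, translations produce a bounded entire solution which stays above this subsolution and differs from $\wb$. It solves the local model or, if $|y_0|\to\infty$, the Fisher-KPP equation in the plane. But every nonzero bounded nonnegative solution of these problems converges locally uniformly to the positive steady state (\cite[Section 4]{BRR1}, applied to even data, and \cite{AW}). Comparison from the remote past gives a contradiction.
\end{proof}

From now on we write $X=(\xi,z)$ and
\[
q(t,\xi,z)=e^{\la\xi}w(t,ct+\xi,z).
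\]
For some constant $C_0$,
\begin{equation}\label{q}
\partial_tq=Lq-N,\qquad0\le N\le C_0e^{-\la\xi}q^2,\qquad q\lesssim e^{\la\xi},\qquad q\lesssim e^{Ct-|\xi|-|y|}.
\end{equation}

\section{Uniform bounds on the semigroups}\label{s4}

Everything in this section holds for $L^*$ as well, with the same proofs.

\subsection{Barriers}
If $D>2$, let $n=1$ and $r=|\xi|$. If $D\le2$, let $n=2$ and let $(r,\vartheta)$ be the polar coordinates of $(\xi,|y|)$. Put $\rho=1+r$ and
\[
\beta=\frac2{\psi(+\infty)+\psi(-\infty)}.
\]
We define a function $\cH$ of degree $\a$, extended by $0$ for $\xi\le0$, as follows.
\begin{itemize}
\item If $D>2$: $\cH=\cH^*=\xi$ and $\a=\a^*=1$.
\item If $D=2$: $\cH=r^\a\cos(\a\vartheta-\vartheta_0)$, with $\vartheta_0=\arctan\beta$ and $\a=1+2\vartheta_0/\pi$. It is harmonic, vanishes on $\xi=0$, and satisfies $\cH_y=\beta\cH_\xi$ on $y=0^+$. For the adjoint, $\beta$ is replaced by $-\beta$, so $\a^*=2-\a$.
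\item If $D<2$: $\cH=\cH^*=\xi|y|$ and $\a=\a^*=2$. We set $\vartheta_0=\pi/2$.
\end{itemize}
Thus \eqref{k} holds. If $D\ge2$, the index $i$ takes one value and $\ell_i=\phi\cH$. If $D<2$, then $i=\pm$ and $\ell_\pm=\phi\cH\one_{\pm y>0}$. Let $\omega=\phi+\rho^{-5/2}$ if $D>2$, and $\omega=1$ otherwise. Fix $0<\delta<\frac14\min(1,\inf_\e\a^*)$, and let $\Omega=\{\xi>\xi_0\}$.

\begin{lem}\label{bar}
If $\xi_0$ is large, there are functions $h_i,\Theta,\Theta',V_0,V_3$ on $\overline\Omega$ such that:
\begin{itemize}
\item[(a)] $\Theta\asymp\omega\rho^{\a-\delta}$, $|\Theta'|\lesssim\omega\rho^{\a+\delta}$, $-L\Theta\gtrsim\omega\rho^{\a-\delta-2}$ and $-L\Theta'\gtrsim\omega\rho^{\a+\delta-2}$;
\item[(b)] $|h_i-\ell_i|\lesssim\Theta$ and $|Lh_i|\lesssim-L\Theta$;
\item[(c)] $\sum_i\ell_i+\tau\Theta'\gtrsim\tau\omega\rho^{\a+\delta}$ whenever $\tau>0$ and $\tau\rho^\delta$ is small enough;
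\item[(d)] $V_0\asymp\omega$, $V_3\asymp\omega\rho^3$, $LV_0\le0$ and $LV_3\lesssim\omega\rho$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Case $D>2$.} For a function $G(\xi)$, let $[G]=\phi G+\chi_1G'+\chi_2G''$. By \eqref{corr},
\begin{equation}\label{lift1}
L[G]=\sigma\phi G''+O(|G'''|+|G''''|).
\end{equation}
Distinguishing $|y|\le\sqrt\xi$ from $|y|>\sqrt\xi$, we see that $[\xi^p]=\phi\xi^p+o(\omega\xi^p)$ as $\xi\to\infty$, uniformly in $z$. Moreover, for large $\xi$,
\begin{equation}\label{psi}
L(\xi^p\psi)\le\xi^p\big(-\tfrac12\k^2\psi+C\one_\rd\big).
\end{equation}
Properties (a)--(d) follow directly for $h=[\xi]$, which satisfies $Lh=0$, and
\begin{align*}
\Theta&=[\xi^{1-\delta}]+\xi^{-3/2-\delta}\psi,&\Theta'&=-[\xi^{1+\delta}]+\xi^{-3/2+\delta}\psi,\\
V_0&=\phi-[\xi^{-1/4}]+\xi^{-5/2}\psi,&V_3&=[\xi^3]+\xi^{1/2}\psi .
\end{align*}

\emph{Case $D\le2$.} Let $\varpi=\one_\rd+\one_I+\delta_0+\mu_\e+\nu_\e$. The measure $A(\psi|y|)$ is $O(\varpi)$ and has total mass $2/\beta$. By (S), there is $\chi$ with $A\chi=(2/\beta)\one_\rd-A(\psi|y|)$. For $G$ smooth on $\{\xi>0,y\ge0\}$, let
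\[
[G]=\psi\,G(\xi,|y|)+\chi\,G_y(\xi,|y|).
\]
Assume that $|\nabla^jG|\lesssim r^{p-j}$. On $I$, write $G(\xi,|y|)=G(\xi,0)+|y|G_y(\xi,0)+O(r^{p-2})$, the remainder being estimated in $C^{1,1}(I)$. Since $|\psi''|+|\chi''|\lesssim\varpi$, we obtain
\begin{equation}\label{lift2}
L[G]=\one_F\psi\Delta G+\one_\rd\Big(\frac2\beta G_y+2(1-D)G_\xi-(2-D)G\Big)(\xi,0)+O(r^{p-3})+O(r^{p-2})\varpi .
\end{equation}

Call $G=r^pg(\vartheta)$ \emph{strict} if $g'(0)-\beta pg(0)<0$ when $D=2$, or if $g(0)>0$ when $D<2$. By (S), take $\hat\chi$ with $A\hat\chi=\langle\varpi,1\rangle\one_\rd-\varpi$. For a strict $G$, let $\hat G=[G]+\eta\hat\chi r^{p-1}$. If $\eta$ is small and $\xi_0$ is large, \eqref{lift2} gives
\begin{equation}\label{hat}
L\hat G\le\one_F\psi\Delta G+Cr^{p-3}-C^{-1}\big(r^{p-1}\varpi+(2-D)r^p\one_\rd\big).
\end{equation}
For $p=\a\mp\delta$, choose a strict solution of $g''+p^2g=-1$, so that $\Delta G=-r^{p-2}$. Adding a multiple of $\cos(p\vartheta-\vartheta_0)$ preserves both properties. For $p=\a-\delta$, this cosine is positive on $(0,\pi/2]$, and also at $0$ if $D=2$. So we can arrange that $g>0$ on $[0,\pi/2]$. For $p=\a+\delta$ it does not vanish at $\pi/2$, so we can arrange that $g(\pi/2)>0$. Call $\Theta$ and $\Theta'$ the two resulting functions $\hat G$.

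Then (a) holds. So does (c), because $\Theta'\gtrsim\rho^{\a+\delta}$ near the rays where $\cH$ vanishes, while $\sum\ell_i\gtrsim\rho^\a$ elsewhere. If $D=2$, take $h=[\cH]$. If $D<2$, take $h_\pm=\xi(\psi y_\pm+\chi_\pm)$, where $\chi_\pm$ is chosen by (S) so that $A(\psi y_\pm+\chi_\pm)$ is a multiple of $\one_\rd$. Then $Lh_\pm=O(\xi)\one_\rd$. In both cases (b) follows from \eqref{lift2} and \eqref{hat}. Finally, take $V_0=\psi$, and $V_3=\hat G$ with any positive strict $G$ of degree $3$.
\end{proof}

Given $\gamma_i\ge0$, set $\ell=\sum\gamma_i\ell_i$ and $H^\pm=\sum\gamma_ih_i\pm K\Theta$. For $K$ large,
\begin{equation}\label{Hpm}
H^+\ge\ell+\tfrac K2\Theta,\qquad LH^+\le0,\qquad H^-\le0\text{ on }\partial\Omega,\qquad LH^-\ge C_0e^{-\la\xi}(H^-)_+^2 .
\end{equation}
Indeed $\ell\lesssim\omega\xi\rho^{\a-1}$, so $\xi\gtrsim K\rho^{1-\delta}$ wherever $H^->0$, while $LH^-\gtrsim K\rho^{-5}$. We write $H$ for $H^+$ when all the $\gamma_i$ equal $1$, and
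\[
H_t=H+t^{-\delta/2}\rho^{\a+\delta}.
\]

\subsection{The Dirichlet semigroup}
Let $T_t$ be the semigroup of $L$ in $\Omega$ with zero boundary values, and $T_t(X,X')$ its kernel.

\begin{prop}\label{semi}
For $t\ge3$ and $0\le p\le\a+\delta$,
\begin{align}
T_t\rho^p&\lesssim t^{(p-\a)/2}H_t,\label{T1}\\
T_t(X,X')&\lesssim t^{-n/2}\min\big(1,t^{-\a/2}H_t(X)\big)\min\big(1,t^{-\a^*/2}H^*_t(X')\big).\label{T2}
\end{align}
\end{prop}

\begin{proof}
\emph{Step 1. The free semigroup.} We have $e^{tB}1\lesssim1$. For $D\le2$, use the supersolution $\psi$. For $D>2$, use $e^{-\k^2t/2}\psi+K(1-e^{-\k^2t/2})\phi$. With the adjoint bound, $e^{tB}$ and $e^{tL}$ are uniformly bounded on $L^1$ and $L^\infty$.

By Duhamel's formula, $e^B$ maps $L^1(\mathbb S)$ into $L^\infty$, since the road component is bounded by the $L^1$ norm. So the kernel of $e^{tB}$ is bounded for $t\ge1$. If $D\le2$, \eqref{E} and the Nash inequality on $\R$ give $\|g\|_2^2\lesssim\cE(g)^{1/3}\|g\|_1^{4/3}+\cE(g)$. Nash's argument then yields $\|e^{tB}\|_{L^1\to L^2}\lesssim t^{-1/4}$ for $t\ge1$, and likewise for $B^*$. Hence the kernel of $e^{tB}$ is $O(t^{-(n-1)/2})$ in all cases.

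Take now the Fourier transform in $\xi$, with dual variable $\theta$. By Kato's inequality, the modulus of a solution is a subsolution for $B-\min(1,D)\theta^2$. Integrating in $\theta$, the kernel of $e^{tL}$ is $O(t^{-n/2})$ for $t\ge1$.

\emph{Step 2. Proof of \eqref{T1}.} For $\tau\ge1$, let $g_\tau=\omega(1+\tau^{-3/2}\rho^3)$. By Lemma \ref{bar}(d), $e^{s/\tau}(\tau^{-3/2}V_3+KV_0)$ is a supersolution for $K$ large. Thus
\begin{equation}\label{free}
T_sg_\tau\lesssim g_\tau\qquad(0\le s\le\tau).
\end{equation}
Let $Z=s^{-\a/2}(H+s^{-\delta/2}\Theta')$, on the set $\rho\le2\eta\sqrt s$. If $\eta$ is small, Lemma \ref{bar}(a) gives
\[
(\partial_s-L)Z\gtrsim s^{-\a/2}\omega\big(s^{-\delta/2}\rho^{\a+\delta-2}-Cs^{-1}\rho^\a\big)\ge0 .
\]
By (c), $Z\ge0$, and $Z\gtrsim\omega$ where $\rho\ge\eta\sqrt s$. The set $\Omega\cap\{\rho<\eta\sqrt s\}$ is empty for small $s$. So \eqref{free} and comparison give $T_sg_t\lesssim Z$ on this set, for $s\le t$. Since $\omega\rho^p\le t^{p/2}g_t$, we obtain
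\begin{equation}\label{T1w}
T_t(\omega\rho^p)\lesssim t^{(p-\a)/2}H_t
\end{equation}
where $\rho<\eta\sqrt t$. At any other point $X$, \eqref{free} with $\tau=\rho(X)^2/\eta^2$ gives $T_t(\omega\rho^p)\lesssim\rho^p$, and \eqref{T1w} holds again.

This is \eqref{T1} if $D\le2$. If $D>2$, \eqref{psi} and Duhamel's formula give
\[
T_t\rho^p\lesssim e^{-\k^2t/2}\rho^p+\int_0^te^{-\k^2(t-s)/2}\,T_s(\omega\rho^p)\,ds,
\]
and \eqref{T1} follows from \eqref{free} and \eqref{T1w}.

\emph{Step 3.} Write $T_t=(T_{t/3})^3$ and use Step 1 on the middle factor. This gives $T_t(X,X')\lesssim t^{-n/2}\,T_{t/3}1(X)\,T^*_{t/3}1(X')$, whence \eqref{T2}.
\end{proof}

For $J\in\R$, we write $g^J(\xi,z)=g(\xi+J,z)$, and $T^J_t$ for the Dirichlet semigroup of $\{\xi>\xi_0-J\}$. Note that $\Theta\gtrsim1$ on $\partial\Omega$. So if $g\lesssim e^{\la\xi}$ is a subsolution of $\partial_t-L$, then
\begin{equation}\label{up}
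g(t)\le T^J_{t-t_0}g(t_0)+Ce^{-\la J}\Theta^J\qquad\text{on }\{\xi>\xi_0-J\}.
\end{equation}

\section{Convergence ahead of the front}\label{s5}

\subsection{Moments}

\begin{lem}\label{mom}
For $t\ge1$ and $0\le p\le\a^*+\delta$,
\begin{equation}\label{momb}
\|q(t)\|_\infty\lesssim t^{-(n+\a^*)/2},\qquad\int q(t)\rho^p\lesssim t^{(p-\a^*)/2}.
\end{equation}
Moreover, $M_i(t)=\int q(t)\ell_i^*$ converges as $t\to\infty$, uniformly in $\e$, to a positive limit $M_i^\infty$ which is continuous in $\e$.
\end{lem}

\begin{proof}
By \eqref{q}, it suffices to consider large $t$. Let $J=\log^2t$. By the last two bounds in \eqref{q}, the restriction of $q(t)$ to $\{\xi\le\xi_0-J\}$ is smaller than any power of $1/t$, in $L^1$ and in $L^\infty$, with any polynomial weight. So is $\min(q(t),Ce^{-\la J}\Theta^J)$. Hence \eqref{up} and Proposition \ref{semi} give, for $t_0\le t/2$,
\begin{equation}\label{star}
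t^{(n+\a^*)/2}\|q(t)\|_\infty+t^{(\a^*-p)/2}\int q(t)\rho^p\lesssim1+\int q(t_0)(H_t^*)^J .
\end{equation}
Taking $t_0=0$ proves \eqref{momb} with the loss of a factor $J^3$.

Let $H_i^{*\pm}=h_i^*\pm K\Theta^*$, extended by zero outside $\Omega$, and $F^\pm=\big((H_i^{*\pm})_+\big)^{\pm J}$. By Lemma \ref{bar}(b) and the form of $\ell_i^*$,
\begin{equation}\label{Fpm}
|F^\pm-\ell_i^*|\lesssim J^3\rho^{\a^*-\delta}.
\end{equation}
So $\int q(t')F^\pm=M_i(t')+O(t^{-\delta/3})$ for $t\le t'\le2t$. By \eqref{Hpm}, we have $(T_s^J)^*F^+\le F^+$ and $(T_s^{-J})^*F^-\ge F^-$. We pair \eqref{up} with $F^+$. On the other hand $q\lesssim1$, so $N\lesssim e^{-\la J}q$ on $\{\xi>\xi_0+J\}$, and
\[
q(t')\ge\exp(-Cte^{-\la J})\,T^{-J}_{t'-t}q(t).
\]
We pair this with $F^-$. Together, these give $|M_i(t')-M_i(t)|\lesssim t^{-\delta/3}$. Summing over dyadic intervals, $M_i$ converges uniformly in $\e$. The limit is continuous by Lemma \ref{finite}.

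Now take $t_0=\sqrt t$ in \eqref{star}. By \eqref{Fpm} and the bounds with loss, the right-hand side is at most $C+C\sum_iM_i(t_0)+CJ^6t^{-\delta/4}$, which is bounded. This proves \eqref{momb}.

For positivity, choose $g$ with compact support in $\Omega$, such that $0\le g\le q(1)$ and $\int g\,(H_i^{*-})_+>0$. By \eqref{T2}, $S(t)=\sup_\Omega e^{-\la\xi}T_tg$ is integrable on $(0,\infty)$. Indeed, it is $O(t^{-3/2})$ if $D>2$, and $O(t^{-1-\a^*/2})$ if $D\le2$. Thus $\exp(-C_0\int_0^tS)\,T_tg$ is a subsolution of \eqref{q}, as in \cite{HNRR}. Pairing with $(H_i^{*-})_+$ shows that $\int q(t)(H_i^{*-})_+$ stays away from zero. This integral equals $M_i(t)+o(1)$.
\end{proof}

\subsection{The diffusive scale}
By the \emph{limit problem} we mean $Q_\tau=\sigma Q_{\xi\xi}$ on $\{\xi>0\}$ if $D>2$, and $Q_\tau=\Delta Q$ on $\{\xi>0,y>0\}$ if $D\le2$. We impose $Q=0$ on $\xi=0$. On $y=0$ we impose $Q=0$ if $D<2$, and $Q_y=\beta Q_\xi$ if $D=2$. Its semigroup $\cT_\tau$ and its self-similar solution $P$ are described in Lemma \ref{corner} of the Appendix.

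\begin{prop}\label{outer}
There are $\gamma_i(\e)>0$ with the following property. Let $\e_j\to\e$ and $R=R_j\to\infty$, and let $\ell=\sum\gamma_i(\e)\ell_i$, where $q$, $\ell_i$ and $\a$ correspond to $\e_j$. Along a subsequence, for almost every $\tau\in(\frac12,1)$,
\begin{equation}\label{out}
|R^{2k}q(R^2\tau)-\ell|\le C\big((1-\tau)\rho^\a+R^{-\delta}\rho^{\a+\delta}\big)+e_j,\qquad\|e_j\|_{L^2}=o(R^{\a+n/2}).
\end{equation}
This remains true if $q$ is translated by $o(R)$ in $\xi$.
\end{prop}

\begin{proof}
Multiply \eqref{q} by $q\phi^*/\phi$. The drift term integrates to zero, $N\ge0$, and $\phi^*/\phi\asymp1$. By \eqref{E} and \eqref{momb},
\begin{equation}\label{energy}
\int_t^\infty\!\!\int_\R\Big(\|\partial_\xi q\|_{L^2(\mathbb S)}^2+\cE(q)+(2-D)_+q(\rd)^2\Big)d\xi\,ds\lesssim\|q(t)\|_2^2\lesssim t^{-\a^*-n/2}.
\end{equation}
Define
\[
Q_j(\tau,\xi)=R^2\langle q(R^2\tau,R\xi,\cdot),\phi^*\rangle\quad(D>2),\qquad Q_j(\tau,\xi,y)=R^{2+\a^*}\frac q\psi(R^2\tau,R\xi,Ry)\quad(D\le2).
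\]
By \eqref{momb} and \eqref{energy}, $Q_j$ is bounded in $L^\infty$ and in $L^2_\tau H^1(\R^n)$, locally in $\tau>0$. Let $Q$ be a weak limit. It vanishes for $\xi<0$, since $q\lesssim e^{\la\xi}$, so its trace on $\xi=0$ is zero. The term $N$ is exponentially small in $R$ on compact subsets of $\{\xi>0\}$ in the rescaled variables.

\emph{Step 1. The limit for $D>2$.} By \eqref{E} and the Poincar\'e inequality for the weight $e^{-2\k|y|}$, we have $\|g-\langle g,\phi^*\rangle\phi\|_2^2\lesssim\cE(g)$. So $R^2q(R^2\tau,R\xi,z)-\phi Q_j\to0$ in $L^2$, locally in $\tau$. Test \eqref{q} with $[G(\cdot/R)]^*$, where $G\in C_c^\infty(0,\infty)$, and use \eqref{lift1}. Then $\int Q_jG$ is, up to $o(1)$, uniformly Lipschitz in $\tau$. With the $H^1$ bound, $Q_j\to Q$ strongly in $L^2_{loc}$, and $Q$ solves the limit problem.

\emph{Step 2. The limit for $D\le2$.} Away from the axes, $Q_j$ solves the heat equation up to a vanishing error. Being bounded, it converges strongly in $L^2_{loc}$. By \eqref{energy}, the rescaled road component differs from the trace of $Q_j$ on $y=0$ by $O(R^{-1/2})$ in $L^2$. If $D<2$, it tends to zero, again by \eqref{energy}. So in that case $Q^\pm=Q(\tau,\xi,\pm y)$ both solve the limit problem.

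Let $D=2$. Test \eqref{q} with the adjoint lift of $G(t/R^2,\xi/R,y/R)$, where $G$ is smooth with compact support in $\{\tau>0,\xi>0,y\ge0\}$. The errors in \eqref{lift2} are smaller than the main terms by a factor $1/R$. The weighted mean $\overline Q=\frac\beta2(\psi(+\infty)Q^++\psi(-\infty)Q^-)$ therefore satisfies
\[
\iint\overline Q\,(G_\tau+\Delta G)+\iint_{y=0}\overline Q\,(G_y+\beta G_\xi)=0 .
\]
Since $\overline Q\in L^2_\tau H^1$, it is a variational solution of the limit problem. The difference $Q^+-Q^-$ solves the Dirichlet problem in the quarter-plane.

\emph{Step 3. Identification.} Let $U$ be $Q$, $\overline Q$ or $Q^\pm$, according as $D>2$, $D=2$ or $D<2$. By Lemma \ref{mom}, $\int U(\tau)r^{\a^*+\delta}\lesssim\tau^{\delta/2}$. The same moment bound makes $q\ell_i^*$ tight, so that $\int U(\tau)\cH^*=\overline M$ for almost every $\tau$. Here $\overline M$ is $M_i^\infty(\e)$ times a positive constant depending only on $\e$ and $i$. For a test function $g$, Lemma \ref{corner} gives, as $\tau'\to0$,
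\[
\int U(\tau)g=\int U(\tau')\,\cT^*_{\tau-\tau'}g=\overline M\int P(\tau-\tau')g+O(\tau'^{\,\delta/2})\longrightarrow\overline M\int P(\tau)g .
\]
Hence $U=\overline MP$, and in particular $P\not\equiv0$. If $D=2$, the same computation gives $Q^+=Q^-$. Indeed, Dirichlet solutions in the quarter-plane are $O(\min(1,r^2))=O(r^{\a^*+\delta})$.

By Lemma \ref{corner}, there is $\gamma_i(\e)>0$ such that $U(\tau)=\gamma_i(\e)\tau^{-k}\cH+O(r^{\a+\delta})$ for $r\le2$ and $\tau\in(\frac12,1)$. Along a subsequence, the strong convergence holds for almost every $\tau$. It is insensitive to translations by $o(1)$ in the rescaled variables. Since $2k-n-\a^*=\a$, this gives \eqref{out} on $\{r\le R\}$. For $r>R$, both $\ell$ and $R^{2k}q\lesssim R^\a$ are $O(R^{-\delta}\rho^{\a+\delta})$.
\end{proof}

\subsection{Back to the scale of the front}
An \emph{entire solution} will mean a bounded nonnegative $W(s,\xi,z)$, $s\in\R$, such that $W(t,x-ct,z)$ solves \eqref{sys}.

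\begin{prop}\label{inner}
For $t$ large and all $\e$, we have $w_\e(t,m_\e(t)+\xi,z)\lesssim e^{-\la\xi}\rho^\a$ in $\Omega$. If $\e_j\to\e$ and $t_j\to\infty$, every locally uniform limit $W$ of $w_{\e_j}(t_j+s,m_{\e_j}(t_j)+c_{\e_j}s+\xi,z)$ is an entire solution satisfying
\begin{equation}\label{class}
|e^{\la\xi}W-\ell|\lesssim\rho^{\a-\delta}\quad\text{in }\R\times\Omega,\qquad\ell=\sum\gamma_i(\e)\ell_i .
\end{equation}
\end{prop}

\begin{proof}
By equicontinuity we may replace $\log(1+t)$ by $\log t$. Let $R=\sqrt t$ and
\[
\hat q(s,\xi,z)=t^kq\big(t+s,\xi-\tfrac k\la\log t,z\big).
\]
This is $e^{\la\xi}$ times the translated solution, so it satisfies the first three relations in \eqref{q}. By \eqref{momb}, $\hat q\lesssim R^\a$ for $s\ge-t/2$. Then \eqref{up} with $J=0$ and \eqref{T1} give $\hat q(0)\lesssim\min(R^\a,H_t+\Theta)\lesssim\rho^\a$. This is the first claim.

Take $t=t_j$ and $s_0=-\eta^2R^2$, where $\tau=1-\eta^2$ is admissible in Proposition \ref{outer}. Let $H^\pm$ correspond to $\ell$, and put $E(s)=T_{s-s_0}|\hat q(s_0)-\ell|$. For $K$ large we have $H^-\le\ell\le H^+$ in $\Omega$, and $\hat q\le H^+$ on $\partial\Omega$. So $\hat q\le H^++E$ for $s\ge s_0$. Where $H^--E>\hat q$, we have $N\le C_0e^{-\la\xi}(H^-)^2\le LH^-$ by \eqref{Hpm}. Hence $(H^--E-\hat q)_+$ is a subsolution of $\partial_s-L$ with zero data, and it vanishes. Therefore
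\[
|\hat q(s)-\ell|\le C\Theta+E(s).
\]
We estimate $E$ by \eqref{out}. By \eqref{T1} and \eqref{T2}, the $L^2$ norm of $T_\theta(X,\cdot)$ is at most $C\theta^{-\a/2-n/4}H_\theta(X)$. For fixed $(s,X)$ and large $j$, we get
\[
E(s,X)\lesssim\big(\eta^2+\eta^\delta+(\eta R)^{-\a-n/2}\|e_j\|_2\big)\rho^\a .
\]
Let $j\to\infty$ and then $\eta\to0$ to obtain \eqref{class}.
\end{proof}

\section{Uniqueness of the limit profile}\label{s6}

\begin{lem}\label{liou}
Let $g\ge0$ be a subsolution of $\partial_s-L$ for all $s\in\R$, with $g\lesssim e^{\la\xi}$ and $g\lesssim\rho^{\a-\delta}$. Then $g=0$.
\end{lem}

\begin{proof}
Let $t_0\to-\infty$ in \eqref{up}. The first term tends to zero by \eqref{T1}. So $g\lesssim e^{-\la J}\Theta^J$, and we let $J\to\infty$.
\end{proof}

\begin{prop}\label{uniq}
Let $\ell=\sum\gamma_i\ell_i$ with $\gamma_i>0$. Assume that $\e=0$, or that $f'\le1$ on $[0,\infty)$. If $W_1,W_2$ are entire solutions satisfying \eqref{class}, then $W_1^\tau\le W_2$ for all $\tau\ge0$. Hence there is at most one such solution. It is independent of $s$ and nonincreasing in $\xi$.
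\end{prop}

The last assertions follow from the first, since \eqref{class} is invariant under translation in $s$. If $f'\le1$, it suffices to apply Lemma \ref{liou} to $e^{\la\xi}(W_1^\tau-W_2)_+$.

In the rest of this section, $\e=0$ and $f$ is general. We divide all functions by $\wb$, a convention we leave implicit. The equation becomes
\[
\partial_sW=\cM W+\one_Ff(W),\qquad\cM g=a\,g_{\xi\xi}+c\,g_\xi+\Big(\mub\big(g(0)-g(\rd)\big),\ g_{yy}+\nub\big(g(\rd)-g(0)\big)\delta_0\Big).
\]
By \cite[Section 4]{BRR1}, entire solutions satisfy $W\le1$. We first show that \eqref{class} determines $W$ wherever it is small, uniformly in $y$.

\begin{lem}\label{tail}
There is a continuous function $p(\xi,z)>0$, nonincreasing in $\xi$, with $p(+\infty,z)=0$ and $p_\xi\ge-\la p$, which has the following property. For every entire solution $W$ satisfying \eqref{class},
\[
W/p\to1\quad\text{and}\quad p_\xi/p\to-\la\qquad\text{uniformly as }p\to0 .
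\]
\end{lem}

\begin{proof}
\emph{Case $D>2$.} After a translation, $\ell=\phi\xi$. Let $E=e^{-\la\xi}\phi$ and $\zeta=\xi+\chi_1/\phi$. Both $E$ and $E\zeta$ are annihilated by $\cM+\one_F$. In the field, $\zeta=\xi+\k'|y|+\mathrm{const}$, so $E\gtrsim e^{-\la\zeta}$ by \eqref{kap}. Put $p=E\max(\zeta,1/\la)$. Then $\zeta\to\infty$ as $p\to0$, and $p_\xi/p\to-\la$.

Let $K$ be large. The function $\overline p=E(\zeta_++K)$ exceeds $1$ unless $\zeta$ is large. So Lemma \ref{liou} applies to $e^{\la\xi}(W-\overline p)_+$, and $W\le\overline p$.

By \eqref{kap}, fix $\theta\in(0,1)$ with $(1+\theta)(\la^2+\k^2)<1$. On $\{\zeta\ge1\}$, set
\[
\underline p=E(\zeta-K\sqrt\zeta)-K\Pi,\qquad\Pi=\one_F\,p^{1+\theta}.
\]
Where $\underline p>0$, we have $\zeta>K^2$ and $p<1$. By convexity of $-\sqrt\zeta$, we have $(\cM+\one_F)(-E\sqrt\zeta)\gtrsim E\zeta^{-3/2}$. For $y\ne0$,
\[
(\cM+1)\Pi=\theta\Pi\big((1+\theta)|\nabla\log p|^2-1\big)\le-\Pi/C,
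\]
because $|\nabla\log p|^2=\la^2+\k^2+O(1/\zeta)$. The Dirac part of $\cM\Pi$ is nonpositive, since $\Pi$ decreases in $|y|$ and vanishes on the road. On the road, $\cM\Pi=\mub\,\Pi(\xi,0)=o(E\zeta^{-3/2})$. Thus $(\cM+\one_F)\underline p\ge C_0\one_Fp^2$ where $\underline p>0$. Lemma \ref{liou} applies to $e^{\la\xi}(\underline p-W)_+$, extended by zero. So $\underline p\le W\le\overline p$, and $W/p\to1$.

\emph{Case $D\le2$.} Here $\la=1$. Take a smooth concave $f_+$ with $f_+(s)=s$ on $[0,1]$ and $f_+(3)=0$. By \eqref{Hpm}, $e^{-\xi}(H^-)_+$ and $\min(C,e^{-\xi}H^+)$ are ordered sub- and supersolutions for $f_+$. Here they are extended by $0$ and $C$ outside $\Omega$. Between them lies a bounded solution $p>0$ of $\cM p+\one_Ff_+(p)=0$, which satisfies \eqref{class}.

For $\tau\ge0$, the function $e^\tau p^\tau$ is a supersolution by concavity. Lemma \ref{liou} then gives $W\le p$ and $p^\tau\le p\le e^\tau p^\tau$. Hence $p_1=p+p_\xi$ satisfies
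\[
0\le p_1\le p,\qquad\cM p_1+\one_Ff_+'(p)p_1\le0,
\]
with equality in the second relation where $p<1$. Since $|p_\xi|\le p$, a lower bound for $p$ at a point gives one on a horizontal segment. By comparison, $p$ therefore satisfies a local Harnack inequality. We claim that
\begin{equation}\label{p1}
\inf_{p\ge\eta}p_1>0\ \text{ for all }\eta>0,\qquad\theta:=\limsup_{p\to0}p_1/p=0 .
\end{equation}
If the first claim fails, a limit of translates of $p$ is positive and bounded, and has $p_1\equiv0$ by the strong maximum principle. It is then of the form $e^{-\xi}g(z)$, which is absurd.

For the second claim, translate and normalise $e^\xi p$ along a sequence realising $\theta$. The limit $g>0$ solves $Lg=0$, or $\Delta g=0$ if $|y|\to\infty$. It satisfies $g_\xi\le\theta g$, with equality at a point, hence everywhere. So $g=e^{\theta\xi}g_0(z)$, with $g_0>0$ and $g_0''=-\theta^2g_0$ on a half-line. This forces $\theta=0$.

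Let $\underline p=p+p^{3/2}-Kp_1$. If $\eta$ is small, then on $\{p<\eta,\ y\ne0\}$ we have, by \eqref{p1},
\[
(\cM+1)p^{3/2}=p^{3/2}\big(\tfrac34|\nabla\log p|^2-\tfrac12\big)\ge\tfrac18p^{3/2}\ge4C_0p^2 .
\]
The Dirac part and the road component of $\cM p^{3/2}$ are nonnegative by convexity. By \eqref{p1}, we can choose $K$ so that $\underline p\le0$ on $\{p\ge\eta\}$. Then $e^\xi(\underline p-W)_+$ is a subsolution of $\partial_s-L$. It is $O(\rho^{\a-\delta})$, because $e^\xi p^{3/2}$ is, as one sees by separating $\xi\le\rho^{1-\delta}$ from $\xi>\rho^{1-\delta}$. Lemma \ref{liou} gives $p-Kp_1\le W\le p$, and we conclude by \eqref{p1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniq} for $\e=0$]
We use the sliding method \cite{BN}. Recall that $(s-\tau/c,\xi+\tau)$ and $(s,\xi)$ correspond to the same value of $x$. Let $\eta$ be small. A point where $p\ge\eta$ lies at distance at least $c$ behind a point where $p=\eta e^{-\la c}$. By Lemmas \ref{tail} and \ref{hair}, $W_1$ and $W_2$ are bounded below on $\{p\ge\eta\}$. So $W_1$, $W_2$ and $p$ are small simultaneously, and are then equivalent. This has two consequences.
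\begin{itemize}
\item[(F)] For each $\tau_0>0$ there is $\eta_0>0$ such that $W_1^\tau\le e^{-\la\tau_0/2}W_2$ on $\{W_2\le\eta_0\}$, for all $\tau\ge\tau_0$.
\item[(M)] For each $\eta_1>0$, both $W_2(s-\tau/c,\xi+\tau,z)$ and $W_1(s,\xi+\tau,z)$ tend to $0$ as $\tau\to\infty$, uniformly on $\{W_2(s,\xi,z)\le1-\eta_1\}$.
\end{itemize}
In (M), the first limit is Lemma \ref{hair}. The second follows from it, since $p$ does not depend on $s$.

For small $\theta>0$, the function $\Gamma=e^{-\theta\xi}\cosh\theta y$ satisfies $\cM\Gamma\le-\frac12c\theta\Gamma$. As $f'(1)\le0$, we can fix $\eta_1\in(0,1)$ with $f'\le\frac14c\theta$ on $[1-\eta_1,1]$. By \eqref{class}, $\xi\lesssim\log(2+|y|)$ on $\{W_2>1-\eta_1\}$, so $\Gamma\gtrsim1$ there. Suppose that $W_1^\tau\le W_2$ on $\{W_2\le1-\eta_1\}$. Then $(W_1^\tau-W_2)_+$ is a subsolution of $\partial_s-\cM-\frac14c\theta$, and is at most $Ce^{-c\theta(s-s_0)/4}\Gamma$ for every $s_0<s$. It therefore vanishes. So it suffices to check the order on $\{W_2\le1-\eta_1\}$.

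By (F) and (M), $W_1^\tau\le W_2$ for all large $\tau$. Let $\tau_*\ge0$ be the least number such that this holds for all $\tau\ge\tau_*$. Suppose that $\tau_*>0$, and take $\eta_0$ from (F) with $\tau_0=\tau_*/2$. We claim that $W_2-W_1^{\tau_*}$ has a positive infimum on $\{\eta_0\le W_2\le1-\eta_1\}$. If not, translate along a minimising sequence. The two limits are positive solutions of the local model or of the Fisher-KPP equation. They are ordered and touch at $s=0$, so they coincide for $s\le0$. By (M), they are smaller than $\eta_0$ at some point with $s\le0$, which contradicts (F).

By the claim, (F) and uniform continuity, the order persists for $\tau$ slightly less than $\tau_*$. This is a contradiction, so $\tau_*=0$.
\end{proof}

\section{Uniform spreading}\label{s7}

\begin{proof}[Proof of Theorem \ref{th1}]
By symmetry we consider $x\ge0$. Part (i) follows from the first claim of Proposition \ref{inner} for large $t$, and from Lemma \ref{finite} for bounded $t$.

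Solutions satisfying \eqref{class} are nonzero, hence positive. By Proposition \ref{inner} and compactness, $w_\e(t,m_\e(t)+\xi,z)$ is therefore bounded below for bounded $(\xi,y)$, uniformly in $t\ge1$ and $\e\in[0,1]$. If $t\ge2$ and $0\le x\le m_\e(t)$, then $x$ is at bounded distance from $m_\e(t_0)$ for some $t_0\in[1,t-1]$. Lemma \ref{hair} gives (ii), the case $t\le2$ being clear by compactness. If $x\le m_\e(t)-R$, we can take $t-t_0\ge R/C$, since $m_\e'\le c_\e$. The second part of Lemma \ref{hair} gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\e_j\to0$ and $t_j\to\infty$. By Lemma \ref{finite}, the translates in Proposition \ref{inner} are relatively compact. All their limits satisfy \eqref{class} with the same $\ell$. By Proposition \ref{uniq}, they coincide with a single nonincreasing travelling wave $W_0$. Thus $w_\e(t,m_\e(t)+\xi,y)\to W_0(\xi,y)$ locally uniformly as $(t,\e)\to(\infty,0)$. Parts (i) and (iii) of Theorem \ref{th1} give the limits of $W_0$ at $\pm\infty$, and make the convergence uniform in $x\ge0$.

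If $f'\le1$, the same argument applies to every sequence $\e_j\to\e\in[0,1]$ and yields a wave $W_\e$. Since $[0,1]$ is compact, convergence along all such sequences implies both the continuity of $\e\mapsto W_\e$ and the uniformity in $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $\eta>0$. By Theorem \ref{th2}, there are $T,\e_0$ such that, for $t\ge T$ and $\e\le\e_0$, both terms are within $\eta$ of $W_0(x-m_0(t),y)$, provided $x+m_\e(t)-m_0(t)\ge0$. By Section \ref{s2}, $|m_\e(t)-m_0(t)|\lesssim\e t$. So at the remaining points, both terms are within $\eta$ of $\wb$, by Theorem \ref{th1}(iii). On $[0,T]$ we use Lemma \ref{finite}. This proves the first assertion, and its analogue for $x\le0$.

If $D\le2$, then $m_\e=m_0$. Let $D>2$. The expansion of $c_\e$ was obtained in Section \ref{s2}. If $\e T_\e\to0$, the shift tends to zero uniformly on $[0,T_\e]$, and we conclude by equicontinuity. Otherwise, there are $\e\to0$ and $t_\e\le T_\e$ with $\e t_\e\to\tau\in(0,1]$. Then $m_\e(t_\e)-m_0(t_\e)\to c'\tau$. By Theorem \ref{th2},
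\[
(u_\e-u_0)(t_\e,m_0(t_\e)+\xi)\longrightarrow W_0(\xi-c'\tau,\rd)-W_0(\xi,\rd),
\]
which is not identically zero if $c'\ne0$.
\end{proof}

\appendix
\section{The limit problem near the corner}

For $D=2$, the limit problem is defined by the form
\[
\int\nabla Q\cdot\nabla G+\beta\int(Q_yG_\xi-Q_\xi G_y)
\]
on the $H^1$ functions of the quarter-plane which vanish on $\xi=0$. The second term is bounded and antisymmetric. So the form generates an analytic semigroup $\cT_\tau$ on $L^2$, which satisfies the maximum principle. The adjoint corresponds to $-\beta$.

\begin{lem}\label{corner}
There is $P(\tau)\ge0$ such that, for every test function $g$,
\[
\cT_\tau^*g=\Big(\int P(\tau)g\Big)\cH^*+O(r^{\a^*+\delta}),
\]
uniformly in space and locally uniformly in $\tau>0$. It solves the limit problem, and $P(\tau,X)=\tau^{-(n+\a^*)/2}P(1,X/\sqrt\tau)$. Moreover $P(1)=\gamma\cH+O(r^{\a+\delta})$ near the origin, with $\gamma>0$ if $P\not\equiv0$.
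\end{lem}

\begin{proof}
If $D\ne2$, this follows by odd reflection. The function $P$ is then a positive multiple of $\tau^{-3/2}\xi e^{-\xi^2/4\sigma\tau}$ or of $\tau^{-3}\xi y\,e^{-r^2/4\tau}$.

Let $D=2$, $g\in L^2$ and $\zeta=\cT_\tau g$. The function $\zeta$ is smooth up to the two open sides. By analyticity, $\Delta\zeta=\partial_\tau\zeta\in H^1$, so $\Delta\zeta\in L^p$ for all $p\in[2,\infty)$. With $Z=\xi+iy$, set
\[
\Phi=\frac{\zeta_\xi-i\zeta_y}{\cH_\xi-i\cH_y}=\frac{\zeta_\xi-i\zeta_y}{\a e^{-i\vartheta_0}Z^{\a-1}}.
\]
The boundary conditions say that $\Phi$ is real on both sides. Two Schwarz reflections extend it to an even function on the punctured plane. We have $|\bar\partial\Phi|\lesssim r^{1-\a}|\Delta\zeta|$, which lies in $L^{2/(1-\delta)}_{loc}$ because $\delta<2-\a$.

Near $0$, $\Phi$ is therefore the sum of an even $C^\delta$ Cauchy transform and of an even function which is holomorphic in a punctured disc. A singularity of the latter would contain a term of order at least two. This is excluded by $\nabla\zeta\in L^2$, since $r^{\a-3}\notin L^2_{loc}$. Hence $\Phi=\Phi(0)+O(r^\delta)$ with $\Phi(0)$ real. Integrating, we get $\zeta=\Phi(0)\cH+O(r^{\a+\delta})$ near the origin. The coefficient and the remainder are controlled by $\|g\|_2$, locally uniformly in $\tau$.

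The same holds for $\cT_\tau^*$. Its coefficient is a bounded positive linear functional of $g\in L^2$, and this defines $P(\tau)$. For a test function $g$, the expansion is global because $\cT^*_\tau g$ is bounded. The semigroup property and scaling show that $P$ is a self-similar solution. The expansion just proved then applies to $P(1)$.

Suppose that $P\not\equiv0$. Then $P(1)>0$ on $\{\xi>0,y\ge0\}$, by the strong maximum principle and Hopf's lemma. By self-similarity, $(\Delta+\frac12X\cdot\nabla)P(1)\le0$. Let $G$ be the homogeneous function of degree $\a+\delta$ which defines $\Theta'$ in Lemma \ref{bar}. For small $r$, $\cH-G$ is a subsolution of this operator and of the oblique condition. It is negative on $\xi=0$. So a small multiple of it lies below $P(1)$ on a small arc, and hence inside the arc. This gives $\gamma>0$.
\end{proof}

\end{document}
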